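\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\pit}{\pi_1^{\mathrm t}}
\newcommand{\ov}{\overline}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Zt}{\widehat{\mathbb Z}'(1)}
\newcommand{\cB}{\mathcal B}
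\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{Tame finiteness for rigid spaces in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the tame cohomology of a qcqs rigid space $X$ over a non-archimedean field $K$ is finite in all degrees and at all primes, the residue characteristic included, with Betti numbers bounded linearly in the rank of the coefficients. The only hypothesis is that this holds for the point $\Spa K$, as it does for algebraically closed and for local fields. From degree two we deduce that $\pit(X/K)$ is finitely presented if and only if the tame Galois group of $K$ is. The singularities of $X$, its reduction and the characteristic of $K$ are arbitrary. The main tool is Smith theory, which replaces descent along wildly ramified covers.
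\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected, quasi-compact and quasi-separated (qcqs) rigid space over a non-archimedean field $K$ of residue characteristic $p$. Because of wild ramification, $H^1_{\text{\'et}}(X,\F_p)$ is infinite already for the closed disc over $\mathbb C_p$. Achinger, H\"ubner, Lara and Stix \cite{AHLS} introduced the quotient $\pit(X/K)$ of $\pi_1(X)$ which classifies covers that are tame on $X$ and at its boundary. They proved that it is finitely generated if the tame Galois group $\pit(K)$ is \cite[Theorem B]{AHLS}. They also proved finite presentation when $K$ is algebraically closed and $X$ has a strictly semistable model such that the smooth locus of the special fibre has a projective snc compactification \cite[Theorem C]{AHLS}. Generators and relations live in degrees one and two. We prove finiteness in every degree, without a hypothesis on models.

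For varieties, finite presentation is due to Esnault, Shusterman and Srinivas \cite{ESS} in the presence of a projective snc compactification, and to Lara, Srinivas and Stix \cite{LSS} in the proper case. The first of these papers introduced the idea, followed here, of bounding cohomology linearly in the rank and applying a criterion of Lubotzky. At primes $\ell\ne p$, the cohomology of a qcqs rigid space over an algebraically closed field is finite by Berkovich \cite{Ber15}, and uniform bounds for tame sheaves on schemes are due to Orgogozo \cite{Org}. At the prime $p$, H\"ubner \cite{Hue} computed the tame cohomology of regular schemes assuming resolution of singularities. Alterations are not an immediate substitute, since a cover that becomes tame on an alteration need not be tame.

\subsection*{Main results}

We write $H^i_{\rm t}(X/K,-)$ for the cohomology of H\"ubner's tame site of the universal compactification of $X$; see \S\ref{ss:site}, which also treats non-separated $X$. We say that a profinite group $\Gamma$ is \textbf{of type FP} if there are $c,N$ such that, for every prime $\ell$ and every finite $\F_\ell[\Gamma]$-module $M$, the space $H^i(\Gamma,M)$ has dimension at most $c\dim M$ for all $i$ and vanishes for $i>N$. The group $\pit(K)$ is of type FP if $K$ is algebraically closed, or is discretely valued with finite or algebraically closed residue field.

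\begin{thmA}[see \S\ref{ss:A}]\label{A}
Let $K$ be a non-archimedean field with $\pit(K)$ of type FP. Let $X$ be a non-empty connected qcqs rigid space over $K$, and put $\Pi=\pit(X/K)$.
\begin{enumerate}[(a)]
\item There are $c,N$ such that for every prime $\ell$, including $\ell=p$, and every finite $\F_\ell[\Pi]$-module $M$, we have
\[
\dim H^i_{\rm t}(X/K,M)\le c\dim M\ \text{ for all $i$},\qquad H^i_{\rm t}(X/K,M)=0\ \text{ for $i>N$}.
\]
\item There is a bounded complex $P_\bullet$ of finitely generated projective $\widehat\Z[[\Pi]]$-modules such that $H^i_{\rm t}(X/K,M)=H^i(\Hom_\Pi(P_\bullet,M))$ for every finite $\Pi$-module $M$.
\end{enumerate}
\end{thmA}

\begin{thmA}[see \S\ref{ss:B}]\label{B}
Let $K$ be any non-archimedean field and $X$ a non-empty connected qcqs rigid space over $K$. Then $\pit(X/K)$ is finitely presented if and only if $\pit(K)$ is.
\end{thmA}

The hypothesis of Theorem~\ref{A} is its conclusion for $X=\Spa K$, so it cannot be weakened. Together, Theorem~\ref{A}(b) and Theorem~\ref{B} are the profinite form of Wall's conditions for a space to be dominated by a finite complex. The question recalled in \cite{AHLS}, whether the full \'etale fundamental group of a smooth proper rigid space is finitely generated, is not settled here.

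\subsection*{Proof strategy}

The points of the tame topos are tamely closed fields, and finite extensions of such fields are again tamely closed. On the tame topos, a quotient map $Y\to Y/G$ therefore behaves like the orbit map of a finite group acting on a topological space, with wild inertia in the role of the stabilisers. The classical inequalities of Smith and Floyd (\cite[Chapter III]{Bre}; see \cite{Sym} for \'etale cohomology) bound the Betti numbers of an orbit space by those of the space. We use them in \S\ref{s:coh} to show that our bound descends along Galois alterations. The bound in one degree uses all higher degrees, so the method needs Theorem~\ref{A} even to prove Theorem~\ref{B}.

In \S\ref{s:alt} we alter an arbitrary affinoid to a smooth space. This combines de Jong's theorem with algebraisation in one variable, a technique of Gabber developed for affinoids by Gabber and Zavyalov \cite{GZ}. Smooth spaces are locally algebraic, and a further alteration, in the manner of \cite[\S9]{Ber99}, gives a proper model with toric charts (\S\ref{s:toric}). The formal fibres of this model are computed in \S\ref{s:mono} by fibring them into discs and annuli. The tame nearby cycles turn out to be tame local systems on a fixed stratification of the special fibre, and these are treated in \S\ref{s:var}.

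\subsection*{Notation and conventions}

\begin{itemize}
\item We write $k$ for the residue field of $K$, $p$ for its characteristic exponent, and $\varpi$ for a pseudouniformiser. The prime $\ell$ may equal $p$. Kummer covers always have degree prime to $p$, and $\Zt=\varprojlim\mu_n$ with $n$ prime to $p$.
\item Rigid spaces are adic spaces. Finite generation and presentation of profinite groups are meant topologically.
\item A henselian valued field is \textbf{tamely closed} if it has no non-trivial tame extension. Its absolute Galois group is then pro-$p$.
\item We put $h^i=\dim H^i$ and $h=\sum_ih^i$, and similarly $h_c$ for compact supports. The largest rank of a local system $M$ is $\rk M$. Torsors are torsors under finite constant groups.
\item A \textbf{Galois alteration} is an alteration $Y\to X$ of integral schemes with an action of a finite group $G$ on $Y$ over $X$, such that $k(Y)^G/k(X)$ is purely inseparable. Over a dense open of $X$ it is finite and $G$ is transitive on the geometric fibres. Modifications are included, with $G=1$.
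\end{itemize}

\section{Tame cohomology and descent}\label{s:coh}

This section recalls the tame site, compares it with the \'etale sites of models, and proves the descent statement on which the paper rests.

\subsection{Review of the tame site}\label{ss:site}

Let $W$ be a qcqs locally noetherian analytic adic space over $K$. The site $W_{\rm t}$ consists of the \'etale maps to $W$ that induce tame extensions of all valued residue fields. Its coverings are the surjective families. A closed subset $\Omega\subseteq W$ defines a closed subtopos $\Omega_{\rm t}$. Sheaves, torsors and cohomology on $W$ and $\Omega$ refer to these topoi. We use the following basic facts \cite[\S\S3--9]{Hue}.
\begin{enumerate}[(T1)]
\item For $w\in W$, let $(L,L^+)$ be the completed tame closure of $(k(w),k(w)^+)$. The maps $\xi\colon\Spa(L,L^+)\to W$ form a conservative family of points. On the spectrum of a tamely closed field, global sections are the stalk at the closed point. If $w$ is closed, then $\{w\}_{\rm t}$ is the classifying topos of the tame Galois group of the henselisation of $k(w)$.
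\item The topos $W_{\rm t}$ is coherent. Cofiltered limits $W\sim\varprojlim W_\alpha$ of qcqs spaces give limits of topoi, and so do filtered intersections of constructible closed subsets (cf.\ \cite[VI, \S8]{SGA4}). In particular, for $f\colon W'\to W$ qcqs and of weakly finite type,
\[
(Rf_*\cF)_\xi=R\Gamma(W'\times_W\Spa(L,L^+),\cF).
\]
\item Finite locally constant sheaves are the tame finite \'etale covers. For $\ell\neq p$, the tame and \'etale cohomology of an $\F_\ell$-local system agree.
\end{enumerate}

For a quasi-compact separated rigid space $X$, let $\ov X$ be its universal compactification over $K$ \cite[\S5.1]{Hub}. It does not change if $K$ is replaced by a finite extension over which $X$ is defined. Covers of $X$ that are tame relative to $K$ extend to tame covers of $\ov X$ \cite[Proposition 5.1.5]{AHLS}. For affinoid $X$ this is an equivalence, since $X$ and $\ov X$ are affinoid with the same ring of functions.

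\begin{lem}\label{stalk}
Let $f\colon Y\to X$ be a map of quasi-compact separated rigid spaces, and $\xi=(L,L^+)$ a point of $\ov X_{\rm t}$. Suppose that $Y_L=Y\times_X\Spa L$ is finite over $L$. Then $(R^j\bar f_*\cF)_\xi=0$ for $j>0$, and $(\bar f_*\cF)_\xi=\prod_{y\in Y_L}\cF_y$. The same holds for finite maps of analytic adic spaces.
\end{lem}

\begin{proof}
The fibre $\ov Y\times_{\ov X}\Spa(L,L^+)$ is the compactification of $Y_L$ over $\Spa(L,L^+)$ \cite[Proposition 4.4.3]{AHLS}. As $L^+$ is henselian, this is, up to nilpotents, a disjoint union of spectra of finite extensions of $(L,L^+)$, one for each point of $Y_L$. These are tamely closed, so (T1) and (T2) apply. The fibre of a finite map has the same form.
\end{proof}

Applied to open immersions, the lemma gives a \textbf{Mayer--Vietoris sequence} for $\ov X_1$, $\ov X_2$ and $\ov{X_1\cap X_2}$ whenever $X=X_1\cup X_2$ with $X_i$ quasi-compact open. We put $R\Gamma_{\rm t}(X/K,-)=R\Gamma(\ov X,-)$. If $X$ is only qcqs, we choose a finite affinoid covering and take the homotopy limit of these complexes over its intersections, which are separated. By Mayer--Vietoris, the result is independent of the covering.

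\subsection{Specialisation}

Let $(L,V)$ be a complete tamely closed affinoid field over $K$. Let $\cY$ be a flat finitely presented $V$-scheme with fibres of dimension at most $n$, and $Y$ the adic generic fibre of its $\varpi$-adic completion. Generic fibres of \'etale $\cY$-schemes are unramified over $Y$. This gives a map of topoi $\spe\colon Y_{\rm t}\to(\cY/\varpi)_{\text{\'et}}$. The \textbf{closed fibre} $Y_0\subseteq Y$ is the set of points over the closed point of $\Spa(L,V)$.

\begin{prop}\label{pbc}
Let $\cF$ be a torsion abelian sheaf on $Y$ or, for statements in degree zero, a sheaf of sets.
\begin{enumerate}[(a)]
\item For a closed point $z$ of the closed fibre of $\cY$, we have $(R\spe_*\cF)_z=R\Gamma(\spe^{-1}(z),\cF)$.
\item If $\cY$ is proper, then $R\Gamma(Y,\cF)=R\Gamma(Y_0,\cF)$, and every torsor on $Y_0$ extends to $Y$.
\item If $\cY$ is proper, then $H^j(Y,\cF)=0$ for $j>3n$. If moreover $n=1$ and $p>1$, then $H^j(Y,\F_p)=0$ for $j\ge2$.
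\end{enumerate}
\end{prop}

\begin{proof}
We compare with a limit over models, as is done for schemes in \cite[Theorem 7.2]{MRS}. Factor $\spe$ through
\[
\nu\colon Y_{\rm t}\longrightarrow\mathcal T=\varprojlim(\cY'/\varpi)_{\text{\'et}},
\]
where $\cY'$ runs over the admissible blow-ups of $\cY$. We have $|Y|=\varprojlim|\cY'/\varpi|$, and the colimit of the local rings of the $\cY'$ at $y\in Y$ has the same $\varpi$-adic completion as $k(y)^+$ \cite[Chapter II]{FK}. So the generic fibres of the \'etale neighbourhoods of $y$ in the $\cY'$ have as their limit the spectrum of the completed strict henselisation of $k(y)$. By (T1) and (T2),
\[
(R\nu_*\cF)_y=R\Gamma(I_y,\cF_y),
\]
where $I_y$ is the tame inertia group at $y$.

Let $Z\subseteq\cY/\varpi$ be closed and $i\colon\spe^{-1}(Z)\to Y$ the inclusion. The formula shows that $R\nu_*\cF\to R\nu_*i_*i^*\cF$ is an isomorphism over $Z$. Proper base change \cite[XII]{SGA4} holds for the maps $\cY'/\varpi\to\cY/\varpi$, hence in the limit. Taking $Z=\{z\}$ gives (a). Taking for $Z$ the closed fibre, and using proper base change over the henselian ring $V/\varpi$, gives the first part of (b). For torsors, apply the same argument to the map of stacks $BG\to i_*BG$, using proper base change for ind-finite stacks \cite[VII, 2.2.11]{Gir}.

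For $y\in Y_0$, the group $I_y$ is $\Hom(|k(y)^\times|/|L^\times|,\Zt)$. It has order prime to $p$, and cohomological dimension at most $n$ by Abhyankar's inequality. The closed fibres of the $\cY'$ have cohomological dimension at most $2n$. This gives the first part of (c). Finally $R\nu_*\F_p=\F_p$, and a proper curve over a separably closed field of characteristic $p$ has no $\F_p$-cohomology in degrees $\geq2$.
\end{proof}

\begin{cor}\label{cd}
If $K$ is tamely closed and $X$ is quasi-compact and separated, there is $N$ such that $H^j(\ov X,\cF)=0$ for all $j>N$ and all torsion sheaves $\cF$.
\end{cor}

\begin{proof}
By Mayer--Vietoris we may assume that $X$ is affinoid. It then admits an immersion into some $\PP^{n,\an}$. Apply Lemma~\ref{stalk} and Proposition~\ref{pbc}(c).
\end{proof}

\subsection{Smith theory}

The following is the Smith--Floyd inequality, phrased for sheaves on the quotient.

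\begin{lem}\label{smith}
Consider a topos with enough points and $\ell$-cohomological dimension at most $N$. Let $\cR$ be a sheaf of commutative, not necessarily unital, $\F_\ell$-algebras with an action of a finite group $G$. Assume that each stalk is the algebra of functions on a finite $G$-set. Then for every sheaf $\cF$ of $\F_\ell$-vector spaces and every $i$,
\[
\sum_{j\ge i}h^j(\cR^G\otimes\cF)\le (N+1)^{\log_2|G|}\sum_{j\ge i}h^j(\cR\otimes\cF).
\]
\end{lem}

\begin{proof}
By transfer, $\cR^G$ is a direct summand of the invariants under a Sylow $\ell$-subgroup. For $H$ normal in $G$, the sheaf $\cR^H$ satisfies the hypothesis for $G/H$. So we may assume that $G=\langle g\rangle$ has order $\ell$.

Put $\tau=1-g$ and $\sigma=\tau^{\ell-1}$. Let $\cB$ be the quotient of $\cR$ by the ideal generated by $\tau\cR$. Its stalks are the functions on the fixed points. The sequences
\begin{gather*}
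0\to\sigma\cR\to\cR\to\tau\cR\oplus\cB\to0,\qquad
0\to\tau\cR\to\cR\to\sigma\cR\oplus\cB\to0,\\
0\to\sigma\cR\to\cR^G\to\cB\to0
\end{gather*}
are exact, as one checks for a free orbit and for a fixed point. Tensor them with $\cF$, and let $a_j,b_j,s_j,t_j$ be the dimensions of $H^j$ for $\cR,\cB,\sigma\cR,\tau\cR$. The first two sequences give
\[
t_j+b_j\le a_j+s_{j+1},\qquad s_j+b_j\le a_j+t_{j+1}.
\]
Descending induction from $j=N+1$ gives $\max(s_j,t_j)+b_j\le\sum_{m\ge j}a_m$. By the third sequence, $h^j(\cR^G\otimes\cF)\le s_j+b_j$. Now sum over $i\le j\le N$.
\end{proof}

\begin{defi}
Let $K$ be tamely closed. A quasi-compact separated rigid space $X$ is \textbf{of bounded type} if there is $c$ such that $h(\ov X,M)\le c\rk M$ for all $\ell$ and all $\F_\ell$-local systems $M$ on $\ov X$.
\end{defi}

\begin{prop}[Descent]\label{descent}
Let $K$ be tamely closed and $f\colon Y\to X$ a map of quasi-compact separated rigid spaces. Let a finite group $G$ act on $Y$ over $X$, and let $D\subseteq X$ be Zariski closed. Assume that $f$ is finite and surjective over $X\setminus D$, with $G$ transitive on the geometric fibres there. If $Y$, $D$ and $f^{-1}(D)$ are of bounded type, then so is $X$.
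\end{prop}

\begin{proof}
Let $j$ and $j'$ be the inclusions of the complements of $\ov D$ in $\ov X$ and of $\ov{f^{-1}(D)}$ in $\ov Y$. Put $\cR=j_!j^*\bar f_*\F_\ell$. By Lemma~\ref{stalk}, its stalks outside $\ov D$ are the functions on transitive $G$-sets. So $\cR^G=j_!\F_\ell$.

We have $R\bar f_*(j'_!M)=\cR\otimes M$. Outside $\ov D$ this is Lemma~\ref{stalk}. On $\ov D$ both sides vanish by (T2), as $\ov D$ is stable under generisation. Lemma~\ref{smith} and Corollary~\ref{cd} give a constant $c$, independent of $\ell$ and $M$, with
\[
h(\ov X,M)\le h(\ov D,M)+h(\ov X,j_!M)\le h(\ov D,M)+c\,h(\ov Y,j'_!M).
\]
Finally $h(\ov Y,j'_!M)\le h(\ov Y,M)+h(\ov{f^{-1}(D)},M)$.
\end{proof}

\section{Tame local systems on varieties}\label{s:var}

Here $k$ is algebraically closed and cohomology is \'etale. A local system is \textbf{tame} if its pull-back to every smooth curve is tamely ramified at infinity. We need only cohomology with compact supports.

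\subsection{A linear bound}

\begin{prop}\label{variety}
For every separated $k$-scheme $S$ of finite type there is $c$ such that $h_c(S,N)\le c\rk N$ for all $\ell$ and all tame $\F_\ell$-local systems $N$ on $S$.
\end{prop}

We argue by induction on $d=\dim S$, the case $d=0$ being clear. By excision, the claim for $S$ is equivalent to the claim for any dense open subset. So we may assume that $S$ is integral.

By \cite[Theorem 7.3]{dJ96} there is a Galois alteration $f\colon S'\to S$ such that $S'$ has a smooth projective snc compactification. Let $U\subseteq S$ be a dense open over which $f$ is finite, with the group transitive on the fibres. Apply Lemma~\ref{smith} on a compactification of $U$ to the extensions by zero of $f_*\F_\ell$ and $N$. This reduces the claim to $S'$.

After removing a general hyperplane section, we may thus assume that $S=\ov S\setminus D$, where $\ov S$ is smooth, projective and connected, and $D$ is an snc divisor that supports an effective ample divisor $A$. In particular $S$ is affine. By \cite[Theorem 4.4]{KS}, $N$ is tamely ramified along $D$. Let $j\colon S\to\ov S$ be the inclusion.

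\subsection{Coefficients prime to $p$}

For $\ell\ne p$ we follow Katz \cite{Katz}. By Poincar\'e duality it suffices to bound $h(S,N)$. Fix a smooth hyperplane section $H$ transversal to all strata of $D$. The complex $Rj_*N[d]$ is perverse and $\ov S\setminus H$ is affine, so $H^i_c(\ov S\setminus H,Rj_*N)=0$ for $i<d$. By Abhyankar's lemma, $Rj_*N$ commutes with restriction to $H$. Hence $H^i(S,N)\to H^i(S\cap H,N)$ is injective for $i<d$, and these groups are bounded by induction and duality.

For $i>d$ we have $H^i(S,N)=0$. The remaining degree is bounded by Deligne's formula $\chi(S,N)=\rk N\cdot\chi(S)$ \cite[Corollaire 2.7]{Ill}, in which $\chi(S)$ is independent of $\ell$.

\subsection{Coefficients in $\F_p$}

For $\ell=p$ we use the coherent extension of $N$, as in \cite{ESS}. Let $g\colon T\to\ov S$ be the normalisation in a connected tame Galois cover, with group $G$, that trivialises $N$. View $N$ as a $G$-module and put $\cE=(g_*\cO_T\otimes_{\F_p}N)^G$.

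Let $t_1,\dots,t_r$ be local equations for the branches of $D$. By Abhyankar's lemma, $\cE$ has \'etale locally a basis of elements $t^\alpha e$, where $e$ runs over an eigenbasis of $N\otimes k$ for the local monodromy and $0\le\alpha_i<1$. So $\cE$ is locally free of rank $\rk N$, and
\begin{equation}\label{lattice}
g^*\cE^\vee\subseteq N^\vee\otimes g^*\cO(D).
\end{equation}

The Frobenius of $\cO_T$ induces a $p$-linear endomorphism $\varphi$ of $\cE$. For every $m\ge1$ the sequence
\[
0\to j_!N\to\cE(-mA)\xrightarrow{1-\varphi}\cE(-mA)\to0
\]
is exact. On $S$ this is Artin--Schreier theory. At points of $D$ it holds because $x\mapsto x-x^p$ is bijective on every proper ideal of a henselian local ring.

Taking $m$ large shows that $H^i_c(S,N)=0$ for $i<d$, by Serre duality and Serre vanishing. On a finite-dimensional $k$-vector space, $1-\varphi$ is surjective, and the $\F_p$-dimension of its kernel is at most the dimension of the space. Taking $m=1$ therefore gives $H^i_c(S,N)=0$ for $i>d$, and
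\[
h^d_c(S,N)\le h^d(\ov S,\cE(-A))=h^0(\ov S,\cE^\vee\otimes\omega(A)).
\]

Put $\cL=\omega(A+D)$, and let $\delta$ be its degree for a fixed projective embedding. Fix $x\in S(k)$. Suppose that a non-zero section of $\cE^\vee\otimes\omega(A)$ vanishes to order $\mu$ at $x$. By \eqref{lattice}, we get a non-zero section of $g^*\cL$ that vanishes to order at least $\mu$ at all points over $x$. Its norm is a non-zero section of $\cL^{\otimes|G|}$ that vanishes to order at least $\mu|G|$ at $x$. The multiplicity of a divisor is at most its degree, so $\mu\le\delta$. Sections are thus determined by their $\delta$-jets at $x$, and
\[
h^d_c(S,N)\le\binom{\max(\delta,0)+d}{d}\rk N.
\]
This completes the proof of Proposition~\ref{variety}.\qed

\section{Monomial domains}\label{s:mono}

In this section and the next, $K$ is perfect and tamely closed. We show that a closed set defined by strict monomial inequalities has the tame covers and the cohomology of a group $\Zt^b$.

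\subsection{Discs and annuli}

Let $(L,V)$ be a complete tamely closed affinoid field over $K$. Let $\cP$ be the closed fibre of the projective line over $\Spa(L,V)$, with coordinate $T$. For $r<R$ in $|L^\times|\otimes\Q$, we call the closed subsets $\{|T|<R\}$ and $\{r<|T|<R\}$ of $\cP$ a \textbf{disc} and an \textbf{annulus}. For such a set $B$, let $B^{(n)}$ be its preimage under $T\mapsto T^n$.

\begin{lem}\label{curve}
A disc or annulus $B$ is connected, and $H^j(B,\F_\ell)=0$ for $j\geq2$. Every torsor on an annulus becomes trivial on $B^{(n)}$ for some $n$ prime to $p$. Every torsor on a disc is trivial.
\end{lem}

\begin{proof}
By Proposition~\ref{pbc}(b), $\cP$ is connected and every torsor on it extends to the projective line. By GAGA the extension is pulled back from $L$. It is tame at $T=0$, hence trivial.

For $j\ge2$ the map $H^j(\cP,\F_\ell)\to H^j(B,\F_\ell)$ is zero. For $\ell=p$ this is Proposition~\ref{pbc}(c). For $\ell\ne p$, use (T3), the comparison theorem \cite[Theorem 3.7.2]{Hub} and the fact that the Galois group of $L$ is pro-$p$. They show that the source is non-zero only for $j=2$, where it is generated by the class of the point $\infty\notin B$.

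Let $B$ be an annulus. Its complement consists of the quasi-compact opens $D_0=\{|T|\le r\}$ and $D_\infty=\{|T|\ge R\}$. We claim that the closure $E_0$ of $D_0$ has exactly one further point $x_0$, at which $|T|$ is infinitesimally larger than $r$. This can be checked over an algebraic closure of $L$. A proper specialisation $x\leadsto x'$ in $\cP$ gives a non-trivial valuation on the residue field of $k(x)^+$ that is trivial on the residue field of $V$. So $x$ is the Gauss point of a closed disc and $x'$ is a direction at $x$. If $|T(x)|\le r<|T(x')|$, the disc must be $D_0$ and the direction must be $\infty$. This proves the claim. In the same way, the closure of $D_\infty$ is $E_\infty=D_\infty\cup\{x_\infty\}$.

Thus $\cP$ is the union of the closed sets $B$ and $E=E_0\sqcup E_\infty$, and $B\cap E=\{x_0,x_\infty\}$. At these two points the valuation ring has the same residue field as $V$, and the value group is $|L^\times|\oplus|T|^\Z$. By (T1), each has the tame topos $B\Zt$, and its covers are given by roots of $T$. In particular it has no cohomology in degrees $\geq2$.

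The Mayer--Vietoris sequence of this closed covering shows that $H^j(\cP,\F_\ell)\to H^j(B,\F_\ell)$ is surjective for $j\ge2$. So the target vanishes. A clopen subset of $B$ extends to one of $\cP$ by adding $E_0$ or $E_\infty$ as needed, so $B$ is connected. A torsor on $B$ becomes trivial at the two boundary points after passing to some $B^{(n)}$. It can then be glued to the trivial torsor on the complement. The result is a torsor on $\cP$, hence trivial.

For a disc the same argument applies with $D_0$ omitted. It shows that a torsor has a section $s$ on some $B^{(n)}$. The group $\mu_n$ acts on the connected set $B^{(n)}$ and fixes the section $T=0$, so it fixes $s$. By Lemma~\ref{stalk}, $s$ descends to $B$.
\end{proof}

\subsection{Higher dimension}

A \textbf{monomial} on $\A^a\times\Gm^b$ is a function $cT^m$ with $c\in K^\times$ and $m\in\mathbb N^a\times\Z^b$. A \textbf{monomial domain} is a non-empty set of the form
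\[
\Omega_S=\{x\in(\A^a\times\Gm^b)^{\an}: |q(x)|<1\text{ for all }q\in S\}
\]
that lies in a quasi-compact open subset. Here $S$ is a possibly infinite set of monomials. Without changing $\Omega_S$, we may assume that $S$ contains a small multiple of each coordinate, and of the inverse of each $\Gm$-coordinate. So $\Omega_S$ is closed in $(\PP^1)^{a+b,\an}$.

For a subset $\Omega\subseteq(\A^a\times\Gm^b)^{\an}$ that is closed in $(\PP^1)^{a+b,\an}$, let $\Omega^{(n)}$ be its preimage under the $n$-th power map of $\Gm^b$, for $n$ prime to $p$. We say that $\Omega$ is \textbf{of Kummer type} if
\begin{enumerate}[(i)]
\item every $\Omega^{(n)}$ is connected;
\item $\varinjlim_nH^j(\Omega^{(n)},\F_\ell)=0$ for all $j>0$ and all $\ell$;
\item every torsor on $\Omega$ becomes trivial on some $\Omega^{(n)}$.
\end{enumerate}
The local systems on $\Omega$ are then the representations of $I=\Zt^b$, and the Hochschild--Serre spectral sequence gives
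\begin{equation}\label{HS}
H^j(I,M)\xrightarrow{\ \sim\ }H^j(\Omega,M).
\end{equation}

\begin{prop}\label{mono}
Monomial domains are of Kummer type.
\end{prop}

\begin{proof}
By (T2) we may assume that $S$ is finite. Each $\Omega^{(n)}$ is again a monomial domain, so it is enough to prove (i) for $n=1$. We use induction on $a+b$. For $a+b=0$ the claim holds because $K$ is tamely closed.

Choose a coordinate $T$, taking an $\A^1$-coordinate if $a>0$. Let $f$ be the projection of $(\PP^1)^{a+b,\an}$ that forgets $T$. Let $S'$ consist of the monomials in $S$ that do not involve $T$, together with the products $q^{-e'}q'^{\,e}$ for $q,q'\in S$ of degrees $e>0>e'$ in $T$. Then $\Omega'=\Omega_{S'}$ is a monomial domain containing $f(\Omega)$.

Let $\xi=(L,V)$ be a point over $\Omega'$, and $\Omega_\xi$ the preimage of $\Omega$ in the closed fibre of $f$ over $\xi$. It is cut out by finitely many upper and lower bounds on $|T|$. By the choice of $S'$, each lower bound is less than each upper bound. So $\Omega_\xi$ is a disc if $a>0$ and an annulus if $a=0$. By (T2) and Proposition~\ref{pbc}(b), the stalk of $Rf_*\cF$ at $\xi$ is $R\Gamma(\Omega_\xi,\cF)$ for every torsion sheaf $\cF$ on $\Omega$. The same holds in degree zero for sheaves of sets.

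Let $f_m\colon\Omega^{[m]}\to\Omega'$ be obtained by extracting an $m$-th root of $T$, where $m$ is prime to $p$, and $m=1$ if $a>0$. Lemma~\ref{curve} gives
\[
f_{m*}\F_\ell=\F_\ell,\qquad\varinjlim_mR^jf_{m*}\F_\ell=0\quad(j>0).
\]
The first equality shows that $\Omega$ is connected. Both together give $\varinjlim_mH^j(\Omega^{[m]},\F_\ell)=H^j(\Omega',\F_\ell)$. Apply this over each $\Omega'^{(n)}$ and pass to the limit to get (ii).

Let $P$ be a $G$-torsor on $\Omega$. By Lemma~\ref{curve}, $G$ acts simply transitively on the stalks of $\varinjlim_mf_{m*}P$. This sheaf is therefore a $G$-torsor on $\Omega'$. By induction it has a section on some $\Omega'^{(n)}$, and by coherence the section comes from a finite level $m$. This proves (iii).
\end{proof}

The following variant deals with imperfect residue fields.

\begin{cor}\label{twist}
Let $\Omega\subseteq(\A^a\times\Gm^b)^{\an}$ be a subset whose preimage $\Omega_{K'}$ over a finite Galois extension $K'/K$ is a translate of a monomial domain by a point of $\A^a(K')$. Then $\Omega$ is of Kummer type.
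\end{cor}

\begin{proof}
The Galois group $H$ is a $p$-group. Property (i) is inherited from $\Omega_{K'}$, and so is (ii) for $\ell\ne p$, by transfer. By \eqref{HS}, $\Omega^{(n)}_{K'}$ has no higher $\F_p$-cohomology. Lemma~\ref{smith} with $i=1$ shows that $\Omega^{(n)}$ has none either.

A $G$-torsor $P$ on $\Omega$ has a section on some $\Omega^{(n)}_{K'}$. The group $H$ moves this section through a homomorphism $\rho\colon H\to G$. So $P/\rho(H)$ has a section on $\Omega^{(n)}$, by Lemma~\ref{stalk}. Thus $P$ reduces there to the $p$-group $\rho(H)$. It is trivial there because $H^1(\Omega^{(n)},\F_p)=0$.
\end{proof}

\section{Toric models}\label{s:toric}

We now treat quasi-compact open subsets of projective varieties. We first alter them so that they have a proper model with toric charts, and then compute on the special fibre.

\subsection{Review of toric schemes}

Put $v=-\log|\cdot|$. A monomial $cT^m$ defines the affine function $v(c)+\langle m,\cdot\rangle$ on $\mathbb R^d$. Let $\Delta\subseteq\mathbb R^d$ be a polyhedron defined by the non-negativity of finitely many such functions. Assume that its recession cone is $\mathbb R^a_{\ge0}\times0$ and that its vertices lie in $v(K^\times)^d$. Let $R_\Delta$ be the $K^\circ$-span of the monomials that are non-negative on $\Delta$, and put $U_\Delta=\Spec R_\Delta$. We use the following facts \cite[\S6]{Gub}.

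The scheme $U_\Delta$ is flat and of finite type, with generic fibre $\A^a\times\Gm^{d-a}$. If the monomials defining $\Delta$ generate the coordinate ring of the generic fibre over $K$, then $R_\Delta$ is the integral closure there of the $K^\circ$-algebra they generate. The special fibre is the disjoint union of torus orbits $O_F$, indexed by the faces $F$ of $\Delta$. On $O_F$, the non-zero monomials of $R_\Delta$ are those whose affine function vanishes on $F$. The scheme $U_F$ is an open neighbourhood of $O_F$ in $U_\Delta$.

\begin{defi}
Let $Y$ be a proper $K$-scheme and $X\subseteq Y^{\an}$ a quasi-compact open. A \textbf{toric model} of $(Y,X)$ is a flat proper $K^\circ$-scheme $\cY$ with generic fibre $Y$ whose special fibre is covered by finitely many \textbf{charts}
\[
\cY\longleftarrow\cV\longrightarrow U_\Delta.
\]
Here $\cV$ is affine and both maps are \'etale. We also require that the preimage of $X$ in the adic generic fibre $\cV_\eta$ be $\{|e|=1\}$, for a monomial $e\in R_\Delta$ that is invertible in $R_\Delta[1/\varpi]$.
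\end{defi}

\subsection{Existence}

\begin{prop}\label{models}
Let $Y$ be an integral projective $K$-scheme and $X\subseteq Y^{\an}$ a quasi-compact open. There is a composite $Y'\to Y$ of Galois alterations such that $Y'$, together with the preimage of $X$, has a toric model over a finite extension of $K$.
\end{prop}

\begin{proof}
Extending $K$ by a finite Galois extension and passing to an irreducible component is a Galois alteration. So we may assume that $Y$ is geometrically integral, say of dimension $d\geq1$. Choose a flat projective model in which $X$ is the tube of an open subset of the special fibre. After blowing up the complement, $X$ is the tube of the complement of an effective Cartier divisor $E$ contained in some $V(\varpi^N)$. The model and $E$ descend to a flat projective scheme $\cX$ over a finitely generated subring $\Lambda\subseteq K^\circ$ containing $\varpi$.

By de Jong's theorem \cite[Theorem 5.9]{dJ97}, there are compatible Galois alterations $S_1\to\Spec\Lambda$ and $\cX_d\to\cX$, with a common group, and an equivariant pluri-nodal fibration $\cX_d\to\dots\to\cX_0=S_1$. This means that each $\cX_i\to\cX_{i-1}$ is a projective semistable curve with marked disjoint sections in its smooth locus, and is smooth outside $Z_{i-1}$. Here $Z_0\subsetneq S_1$ is closed, and $Z_i$ is the union of the preimage of $Z_{i-1}$ and the sections. The subgroup acting trivially on $S_1$ makes the generic fibre of $\cX_d$ a Galois alteration of the base change of $\cX$.

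Enlarge $Z_0$ to contain $V(\varpi)$. Pull back along an alteration $S\to S_1$ such that $S$ is regular and, after a further enlargement, $Z_0$ is an snc divisor \cite[Corollary 5.15]{dJ97}. Then $(\cX_d,Z_d)$ is log regular and log smooth over $(S,Z_0)$ \cite[VI, 1.9]{ILO}. A log blow-up $\cX'\to\cX_d$ is regular with normal crossings boundary \cite[Theorem 5.10]{Niz}, and is still log smooth over $S$. After a finite Galois extension of $K$, the valuative criterion lifts $\Spec K^\circ\to\Spec\Lambda$ to $S$, and the generic point goes to the generic point. Put $Y'=\cX'_K$. It is obtained from $Y$ by three Galois alterations: a field extension, a base change of $\cX_d\to\cX$, and a modification.

Let $P=\mathbb N^r$ be the chart given by the branches of $Z_0$ through the image of the closed point of $\Spec K^\circ$. By \cite[Theorem 3.5]{Kato}, a point of $\cX'$ over it has an \'etale neighbourhood which is \'etale over $S\times_{\Z[P]}\Z[Q]$. Here $P\subseteq Q$ are fs monoids and the torsion of $Q^{\rm gp}/P^{\rm gp}$ has order prime to $p$. After localising $Q$ at that point, regularity gives $Q\cong Q^\times\oplus\mathbb N^m$. The divisor $E$ is supported in the boundary, so after shrinking it is defined by an element $e\in Q$. This element divides an element of $P$, because $E\subseteq V(\varpi^N)$.

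We have $Q+P^{\rm gp}\cong Q_1\oplus\mathbb N^a$ for a group $Q_1\supseteq P^{\rm gp}$. Since $K$ contains all prime-to-$p$ roots of its elements, $\Spec(K\otimes_{\Z[P]}\Z[Q])$ is a finite disjoint union of copies of $\A^a\times\Gm^{d-a}$. On each copy the elements of $Q$ are monomials, and $e$ is invertible. These monomials define a polyhedron $\Delta$. It is either empty, in which case the copy contributes no special fibre, or it has recession cone $\mathbb R^a_{\geq0}\times0$. After one more finite Galois extension of $K$, the vertices of these polyhedra lie in $v(K^\times)^d$, for each of finitely many neighbourhoods covering the special fibre.

The integral closure of $K^\circ\otimes_{\Z[P]}\Z[Q]$ in its generic fibre is now the product of the finitely generated rings $R_\Delta$. Normalisation commutes with \'etale base change. Hence the normalisation of $\cX'_{K^\circ}$ in $Y'$ is finite over $\cX'_{K^\circ}$, and it is a toric model.
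\end{proof}

\subsection{Tame nearby cycles}

\begin{prop}\label{toric}
If $(Y,X)$ has a toric model $\cY$, then $X$ is of bounded type.
\end{prop}

\begin{proof}
Let $d=\dim Y$ and let $M$ be an $\F_\ell$-local system on $\ov X$. By Lemma~\ref{stalk}, the direct image of $M$ on $Y^{\an}$ has no higher terms. It is a local system, still called $M$, on the closed set of points whose rank one generisation lies in $X$. In a chart, this set is the preimage of
\[
C=\{x\in U_{\Delta,\eta}:|\varpi e^{-m}(x)|<1\text{ for all }m\ge1\}.
\]
Put $\cH^j=R^j\spe_*M$. Then $h(\ov X,M)\le\sum_jh(\cY_k,\cH^j)$.

\emph{Step 1: formal fibres.} Let $F$ be a face of $\Delta$. Choose monomial coordinates $(u,y,x)$ on the generic fibre of $U_F$ with the following properties. The $u_i$ are units on $U_F$ and restrict to coordinates on the torus $O_F$. The $y_1,\dots,y_b$ are the remaining $\Gm$-coordinates, and the $x_i$ are $\A^1$-coordinates. This is possible because the exponents of the units form a saturated sublattice.

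Let $z\in O_F$ be a closed point. The set $\Omega_z=\spe^{-1}(z)\cap C$ is defined by two kinds of conditions. First, $u$ reduces to $z$. Second, $|q|<1$ for all $q$ in a set of monomials in $y,x$ that does not depend on $z$. These are the non-invertible monomials of $R_F$ in $y,x$, and the $\varpi e^{-m}$ with their unit factors removed. Over a finite Galois extension of $K$ whose residue field contains $k(z)$, the first condition reads $|u_i-c_i|<1$.

Regard the $u_i$ as $\A^1$-coordinates. By Corollary~\ref{twist}, either $\Omega_z$ is empty for all $z\in O_F$, or it is of Kummer type with respect to $y$ for all $z\in O_F$. Note also that, by Hensel's lemma, an \'etale map of models identifies the tame topos of $\spe^{-1}(z)$ with that of the formal fibre over the image of $z$.

\emph{Step 2: $M$ is locally Kummer.} Let $z$ be a closed point of $\cV_k$ over $O_F$. By Step 1, on the formal fibre of $z$ the sheaf $M$ is isomorphic to the local system $M_0$ attached to a representation of some $\mu_n^b$ and to the $n$-th roots of $y$. If $\Omega_z$ is empty, take $M_0=0$. The local system $M_0$ is defined on all of $U_{F,\eta}$. Apply Proposition~\ref{pbc}(a) to the sheaf of isomorphisms between $M$ and $M_0$ on the preimage of $C$. We get an \'etale neighbourhood $\cV'\to\cV$ of $z$, lying over $U_F$, on which the isomorphism extends. On $\cV'_k$, the sheaf $\cH^j$ is then the pull-back of $\cH^j_0=R^j\spe_*(M_0|_C)$ from $U_{F,k}$.

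\emph{Step 3: behaviour along orbits.} Let $F'$ be a face of $F$, with coordinates $(u',y',x')$ as in Step 1. The $y_i$ are monomials in $u'$ and $y'$. Pass to the \'etale cover of $U_{F'}$ given by the $n$-th roots of the $u'_i$. There $M_0$ is attached to a representation of $I'=\Zt^{b'}$ and to the roots of $y'$. This gives a map from the constant sheaf $H^j(I',M_0)$ to $\cH^j_0$.

If the formal fibres over $O_{F'}$ are empty, then $\cH^j_0$ vanishes on $O_{F'}$. Otherwise, by Proposition~\ref{pbc}(a) and \eqref{HS}, the map is bijective at every closed point over $O_{F'}$. It is then an isomorphism over $O_{F'}$. In both cases $\cH^j_0|_{O_{F'}}$ is a local system of rank at most $\binom dj\rk M$, and it is trivialised by a Galois cover of degree prime to $p$.

\emph{Step 4: conclusion.} By noetherian induction, partition $\cY_k$ into finitely many locally closed subsets $S$ such that, for each chart, every connected component of $\cV\times_\cY S$ maps into a single orbit. This partition does not depend on $\ell$ or $M$. By Steps 2 and 3, $\cH^j|_S$ is a local system of rank at most $\binom dj\rk M$.

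As $k$ is separably closed, we may extend scalars to $\bar k$. We claim that $\cH^j|_S$ is tame. Consider a smooth curve mapping to $S$, and a point at infinity of this curve. Since $\cY_k$ is proper, the henselian trait at this point maps to $\cY_k$. It lifts to one of the neighbourhoods $\cV'$ of Step 2, and its generic point maps to some orbit. By Step 3, the local monodromy has order prime to $p$. This proves the claim.

Finally $h(\cY_k,\cH^j)\le\sum_Sh_c(S,\cH^j)$, and Proposition~\ref{variety} completes the proof.
\end{proof}

\section{Galois alterations of affinoids}\label{s:alt}

A singular affinoid need not be algebraisable, so de Jong's theorem does not apply to it directly. Following the idea of \cite{GZ}, we algebraise one variable at a time. In this section $K$ is only assumed to be perfect.

\subsection{De Jong's condition}

Consider the following condition on an integral excellent scheme $S$ of finite dimension.
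\begin{enumerate}[(J)]
\item For every alteration $S'\to S$ and every closed $Z'\subsetneq S'$, there is a Galois alteration $S_1\to S$, with group $G$, that factors through $S'$, such that $S_1$ is regular and the preimage of $Z'$ lies in a $G$-strict normal crossings divisor.
\end{enumerate}
Every alteration is dominated by a Galois alteration, so this is condition (5.12.1) of \cite{dJ97}. By \cite[Theorem 5.13]{dJ97}, it passes from $S$ to every integral scheme that is separated, dominant and of finite type over $S$.

\subsection{Algebraisation in one variable}

\begin{prop}\label{alter}
For every affinoid $K$-algebra $A$ that is a domain, $\Spec A$ satisfies \textup{(J)}.
\end{prop}

\begin{proof}
By Noether normalisation it suffices to treat the Tate algebras $A_d=K\langle T_1,\dots,T_d\rangle$. We use induction on $d$, the case $d=0$ being clear. Let $S=\Spec A_d$, and let $S'$ and $Z'$ be given. If $K$ has characteristic $p$, then $A_d^{1/p}=K\langle T_1^{1/p},\dots,T_d^{1/p}\rangle$ is again a Tate algebra, and it is finite and radicial over $A_d$. After repeating this replacement, we may assume that $S'\to S$ is generically \'etale.

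Choose $f\ne0$ such that $S'$ is finite \'etale over $D(f)$ and $Z'$ maps into $V(f)$. By flattening \cite[5.2.2]{RG}, there is an ideal $I$ containing a power of $f$ such that the strict transform of $S'$ is finite over the blow-up of $I$. We may assume that $f\in I$. A normal alteration of $S$ then factors through $S'$ as soon as it makes $I$ invertible and its generic point lifts to $S'$.

After a change of coordinates and multiplication by a unit, $f$ is a monic polynomial in $R=A_{d-1}^\circ[T_d]$ \cite[\S5.2]{BGR}. Weierstrass division gives $R/f^n=A_d^\circ/f^n$. In particular, $I$ is generated by an ideal $I_0\subseteq R[1/\varpi]$ containing $f$.

Put $g=\varpi f$. Consider the exact sequence
\[
0\to R/f^n\xrightarrow{\varpi^n}R/g^n\to R/\varpi^n\to0
\]
and its analogue for $A_d^\circ$. They show that $R/g^n=A_d^\circ/g^n$. The ring $A_d^\circ$ is $\varpi$-adically complete, hence $g$-adically complete. So it is the $g$-adic completion of $R$.

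Let $R^h$ be the henselisation of $R$ along $g$. By Elkik's theorem in the form of \cite[\S5.4]{GR}, the rings $R^h[1/g]$ and $A_d^\circ[1/g]=A_d[1/f]$ have the same finite \'etale algebras. Hence there is an \'etale $R$-algebra $B$, with an $R$-map $B\to A_d^\circ$, such that $S'|_{D(f)}$ descends to a finite \'etale cover of $\Spec B[1/g]$.

Let $S_0$ be the connected component of $\Spec B[1/\varpi]$ that receives $S$. It is integral, and smooth over $A_{d-1}$. So it satisfies (J), by induction and de Jong's theorem. We obtain a regular Galois alteration $W\to S_0$ that makes $I_0$ invertible and generically dominates the descended cover, and on which the preimage of $V(f)$ lies in a $G$-strict normal crossings divisor.

The map $S\to\Spec R[1/\varpi]$ induces isomorphisms of completed local rings at the closed points of $S$. The same is then true of $S\to S_0$, and of its base change $W\times_{S_0}S\to W$. Hence these maps are flat, the scheme $W\times_{S_0}S$ is regular, and the divisor remains $G$-strict with normal crossings. By flatness, every connected component of $W\times_{S_0}S$ dominates $S$. Any one of them, with its stabiliser in $G$, is the required Galois alteration.
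\end{proof}

\section{Finiteness theorems and examples}

We now assemble the preceding results, first over a tamely closed field and then in general.

\subsection{Tame cohomology}\label{ss:A}

\begin{thm}\label{main}
If $K$ is tamely closed, then every quasi-compact separated rigid space $X$ over $K$ is of bounded type.
\end{thm}

\begin{proof}
By Lemma~\ref{stalk} and (T2), cohomology is unchanged when $K$ is replaced by its completed perfection. So we may assume that $K$ is perfect. We use induction on $d=\dim X$. For $d=0$, the space $\ov X$ is a finite set of tamely closed points. For $d>0$, the induction hypothesis covers the spaces $D$ and $f^{-1}(D)$ in each use of Proposition~\ref{descent} below.

Suppose first that $X$ is open in $Y^{\an}$, for a projective $K$-scheme $Y$ of dimension at most $d$. Proposition~\ref{descent} lets us pass to the disjoint union of the reduced irreducible components of $Y$. It then lets us pass through each of the Galois alterations in Proposition~\ref{models}. So we may assume that there is a toric model, and Proposition~\ref{toric} applies.

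Suppose next that $X$ is smooth. Locally $X$ is cut out in a polydisc by equations with an invertible Jacobian minor. These equations can be approximated by polynomials without changing the space \cite[1.7.1, 1.7.2]{Hub}. So $X$ has a finite covering by affinoids of the kind just treated. Their intersections are of the same kind, and we conclude by Mayer--Vietoris.

In general, Mayer--Vietoris reduces us to $X=\Spa A$. By Proposition~\ref{alter}, each reduced irreducible component of $\Spec A$ has a regular Galois alteration. Let $Y$ be the disjoint union of their relative analytifications, with the action of the product of the groups. It is proper over $X$ and regular, hence smooth since $K$ is perfect. So $Y$ is of bounded type, and by Proposition~\ref{descent} so is $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
(a) A finite affinoid covering reduces us to separated $X$. Let $K_1$ be the completion of the maximal tame extension of $K$. It is tamely closed. By (T2) there is a Hochschild--Serre spectral sequence
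\[
H^a\big(\pit(K),H^b_{\rm t}(X_{K_1}/K_1,M)\big)\Longrightarrow H^{a+b}_{\rm t}(X/K,M).
\]
Now apply Theorem~\ref{main}, Corollary~\ref{cd} and the hypothesis on $K$.

(b) Let $J$ be the derived direct image of $\Q/\Z$ under $\ov X_{\rm t}\to B\Pi$. For non-separated $X$, take the finite homotopy limit of these direct images over a covering. Write $(-)^\vee$ for the Pontryagin dual. By adjunction,
\[
R\Hom_\Pi(M^\vee,J)=R\Gamma_{\rm t}(X/K,M)
\]
for every finite $\Pi$-module $M$. Represent $J$ by a minimal complex $J^\bullet$ of injective discrete torsion $\Pi$-modules, in non-negative degrees. For a simple module $S$, minimality gives $\Hom_\Pi(S,J^i)=H^i_{\rm t}(X/K,S^\vee)$.

The injective module $J_0=\widehat\Z[[\Pi]]^\vee$ satisfies $\Hom_\Pi(S,J_0)=S^\vee$. Take $c$ in (a) to be an integer. Then the socle of $J^i$ embeds in $J_0^{\oplus c}$, and it vanishes for $i>N$. As $J^i$ is the injective hull of its socle, it is a direct summand of $J_0^{\oplus c}$, and it is zero for $i>N$. So $P_i=(J^i)^\vee$ has the required properties.
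\end{proof}

\subsection{Finite presentation}\label{ss:B}

We use Lubotzky's criterion \cite[Theorem 0.3]{Lub}. It states that a finitely generated profinite group $\Pi$ is finitely presented if and only if there is $c$ such that $h^2(\Pi,M)\le c\dim M$ for all $\ell$ and all finite $\F_\ell[\Pi]$-modules $M$.

\begin{proof}[Proof of Theorem~\ref{B}]
Suppose first that $K$ is tamely closed and $X$ is affinoid. Then $\Pi=\pit(X/K)$ is the fundamental group of $\ov X_{\rm t}$. Every class in $H^1$ of a finite cover dies on a further finite cover. The Hochschild--Serre spectral sequence therefore shows that $H^2(\Pi,M)\to H^2(\ov X,M)$ is injective. The group $\Pi$ is finitely generated by \cite[Theorem B]{AHLS}. By Theorem~\ref{main} and Lubotzky's criterion, it is finitely presented.

Keep $K$ tamely closed, and let $X$ be qcqs. Choose a finite covering by connected affinoids. Tameness relative to $K$ is a local condition, so tame covers of $X$ are the same as descent data of tame covers for this covering. The tame fundamental groups of the affinoids are finitely presented. Those of the finitely many components of their intersections are finitely generated. By the van Kampen theorem \cite[Proposition 2.5.11]{AHLS}, $\pit(X/K)$ is finitely presented.

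Finally let $K$ be arbitrary, with $K_1$ as above. For a finite tame extension $K'/K$, the cover $X_{K'}\to X$ is tame relative to $K$. The tame fundamental groups of its components are open subgroups of $\pit(X/K)$ \cite[Lemma 5.1.4]{AHLS}. Pass to the limit over $K'$, using (T2) on a finite affinoid covering. We obtain an exact sequence
\[
1\to\pit(X_1/K_1)\to\pit(X/K)\to\pit(K),
\]
where $X_1$ is a connected component of $X_{K_1}$. The image $\Gamma$ of the last map is open, since $X_{K_1}$ has finitely many components.

The group on the left is finitely presented by the previous paragraph. Finite presentation is preserved by extensions, and by quotients by finitely generated normal subgroups. So $\pit(X/K)$ is finitely presented if and only if $\Gamma$ is. Since $\Gamma$ is open in $\pit(K)$, this holds if and only if $\pit(K)$ is finitely presented.
\end{proof}

\subsection{Examples}

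Let $K$ be algebraically closed.

\begin{ex}[Polyhedral affinoids]
Let $X\subseteq(\A^a\times\Gm^b)^{\an}$ be a non-empty affinoid defined by finitely many monomial inequalities $|q_j|\le1$. Then $\ov X$ is the monomial domain $\{|\varpi q_j^m|<1\text{ for all }j,m\}$. Proposition~\ref{mono} gives
\[
\pit(X/K)=\Zt^b,\qquad H^i_{\rm t}(X/K,M)=H^i(\Zt^b,M).
\]
This recovers the fundamental groups of polydiscs and annuli computed in \cite{AHLS}, and shows that these spaces are aspherical in the tame sense. In particular, they have no higher tame $\F_p$-cohomology.
\end{ex}

\begin{ex}[Sharpness]
Let $X$ be a smooth projective curve of genus $g\ge2$ and $\ell\neq p$. The Euler characteristic formula gives $\dim H^1_{\rm t}(X/K,M)\ge(2g-2)\dim M$, so the linear growth in Theorem~\ref{A} is optimal. Quasi-compactness cannot be dropped either. On the complement in $\A^{1,\an}$ of a sequence of distinct points $a_i\to\infty$, the $\ell$-th roots of the functions $T-a_i$ give infinitely many independent tame covers.
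\end{ex}

\end{document}
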